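\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools,microtype}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{classical}{Theorem}
\renewcommand{\theclassical}{\Alph{classical}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\lmax}{\lambda_{\max}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}

\title[Short proofs of two theorems of Chu]{Short Proofs of Chu's Theorems on Singular Solutions and Pointwise Regularity}
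\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chu recently proved that, for every $m\geq3$, the function $\tr(X^3)/\sqrt{\tr(X^2)}$ on traceless real symmetric $m\times m$ matrices is a $C^{1,1}\setminus C^2$ viscosity solution of a uniformly elliptic equation $F(D^2u)=0$. We give a short, elementary proof, which also lowers the ellipticity constant. The central estimate for differences of Hessians is reduced to one averaging identity and a completion of the square.

We also give a short proof of the other main theorem of the same paper, a geometric criterion for pointwise $C^{2,\beta}$ regularity. A single blow-up argument replaces the two approximation and iteration schemes of the original proof.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Sym(n)$ stand for the real symmetric $n\times n$ matrices. This note concerns viscosity solutions, always assumed continuous, of equations $F(D^2u)=0$ in which $F:\Sym(n)\to\R$ is \emph{uniformly elliptic} with constants $0<\lambda\leq\Lambda$:
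\begin{equation}\label{eq:ell}
\lambda\tr N\leq F(M+N)-F(M)\leq\Lambda\tr N
\quad\text{whenever }M,N\in\Sym(n),\ N\geq0.
\end{equation}
We write $B_r$ for the open ball of radius $r$ about the origin. In the plane all such solutions are classical.

\begin{classical}[Nirenberg \cite{Nirenberg}; see also {\cite[Chapter 4]{FR}}]\label{thm:nirenberg}
There are $\alpha\in(0,1)$ and $C$, determined by $\lambda,\Lambda$, such that every bounded viscosity solution of $F(D^2u)=0$ in $B_1\subset\R^2$, with $F$ as in \eqref{eq:ell}, belongs to $C^{2,\alpha}(B_{1/2})$ and obeys
$\norm u_{C^{2,\alpha}(B_{1/2})}\leq C(\norm u_{L^\infty(B_1)}+|F(0)|)$.
\end{classical}

Solutions that are not $C^2$ were found by Nadirashvili--Vl\u{a}du\c{t} \cite{NV} in dimension twelve and by Nadirashvili--Tkachev--Vl\u{a}du\c{t} \cite{NTV} in dimension five. A recent preprint of Kim \cite{Kim} reaches dimension four. The two main theorems of Chu's paper \cite{Chu} provide an infinite family of singular solutions and an extension of Theorem \ref{thm:nirenberg} under geometric hypotheses. Our purpose is to simplify the proofs of both.

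\subsection{The singular solutions}

Equip $\Sym(m)$ with $\ip XY:=\tr(XY)$ and $|X|:=\ip XX^{1/2}$. Its traceless subspace $\Sym_0(m)$ has dimension $d_m:=m(m+1)/2-1$. Fix any linear isometry $\iota_m:\R^{d_m}\to\Sym_0(m)$, and set
$$
W_m(X):=\tr(X^3)/|X|\quad\text{for }X\in\Sym_0(m)\setminus\{0\},\qquad W_m(0):=0.
$$

\begin{theorem}\label{thm:singular}
Let $m\geq3$. The function $w_m:=W_m\circ\iota_m$ solves $F_m(D^2w_m)=0$ in $\R^{d_m}$ in the viscosity sense, for an operator $F_m$ that satisfies \eqref{eq:ell} with
$$
\lambda=1\quad\text{and}\quad\Lambda=1+\tfrac12(m+2)(d_m+3).
$$
Moreover, $w_m$ is homogeneous of degree two, real analytic away from $0$, of class $C^{1,1}(\R^{d_m})$, and not twice differentiable at $0$.
\end{theorem}

Since \eqref{eq:ell} persists when $\Lambda$ increases, this contains \cite[Theorem 1.1]{Chu}, where $\Lambda=1+(m+3)(d_m+3)$. The solution $w_3$ is the one in \cite{NTV}, and $w_4$ is due to Smart; see \cite[Remark 4.1.5]{NTV-book}. Chu \cite{Chu-Jordan} has since carried the argument of \cite{Chu} over to simple Euclidean Jordan algebras. Our proof applies there as well (Remark \ref{rem:jordan}).

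As in \cite{NV,Chu}, the whole difficulty is to bound from below the largest eigenvalue of $D^2W_m(X)-D^2W_m(Y)$ for unit $X,Y$. Following \cite{Chu}, write $X=B+A$ and $Y=B-A$. The proofs in \cite{Chu,Chu-Jordan} diagonalize $A$ and express all bounds through its two largest eigenvalues. They need three matrix inequalities, three further error estimates, and a weighted combination of two test directions. We diagonalize $B$ instead. An averaging identity then produces an off-diagonal matrix $V$, and either $A$ itself or $V$ plus a multiple of $A$ is a good test direction. The multiple is chosen to cancel the only term of unknown sign, so no error has to be estimated. The eigenvalues of $A$ never appear.

The routine parts of the proof are not new. The Hessian formula is as in \cite{Chu}, the formula for $F_m$ comes from \cite{Chu-sets,Chu}, and the argument at the origin is that of \cite[Section 2]{NV}.

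\subsection{The regularity criterion}

By a $C^2$ hypersurface we mean a set $S\subset\R^n$ that is a $C^2$ graph, in suitable orthonormal coordinates, near each of its points. Let $\norm{\II_S}$ be its largest absolute principal curvature. The tangential derivative $D_S\nu(x)$ of a map $\nu:S\to\R^n$ is regarded as a linear map on $\R^n$ that vanishes on the normal line. H\"older seminorms refer to the Euclidean distance and the operator norm.

\begin{theorem}[{\cite[Theorem 1.2]{Chu}}]\label{thm:criterion}
Fix $n\geq3$, $\gamma\in(0,1]$, $K\geq0$, $\rho\in(0,1/8]$ and $\delta>0$. Let $u$ be a viscosity solution of $F(D^2u)=0$ in $B_1\subset\R^n$, with $F$ as in \eqref{eq:ell}. Suppose that $C^2$ hypersurfaces $S_1,\dots,S_{n-2}$ through $0$ and fields $\nu_i\in C^{1,\gamma}(S_i\cap B_\rho;\R^n)$ have the following properties.
\begin{enumerate}[label=\textup{(H\arabic*)}]
\item $S_i\cap B_\rho$ is relatively closed in $B_\rho$, and $\norm{\II_{S_i}}\leq1/\rho$ on it.
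\item $\rho\norm{D_{S_i}\nu_i}_{L^\infty(S_i\cap B_\rho)}+\rho^{1+\gamma}[D_{S_i}\nu_i]_{\gamma;S_i\cap B_\rho}\leq K$.
\item $|\nu_i(0)|=1$, and $|\sum_ia_i\nu_i(0)|\geq\delta|a|$ for all $a\in\R^{n-2}$.
\item $\nu_i\cdot Du$ is constant on $S_i\cap B_\rho$.
\end{enumerate}
Then $Du$ is differentiable at $0$, with $|Du(0)|+\norm{D^2u(0)}\leq C\norm u_{L^\infty(B_1)}$, and
\begin{equation}\label{eq:expansion}
\bigl|u(x)-u(0)-Du(0)\cdot x-\tfrac12x^TD^2u(0)x\bigr|
\leq C\norm u_{L^\infty(B_1)}|x|^{2+\beta}\quad\text{in }B_{1/2},
\end{equation}
where $\beta=\beta(n,\lambda,\Lambda,\gamma)\in(0,\gamma)$ and $C=C(n,\lambda,\Lambda,\gamma,K,\rho,\delta)$.
\end{theorem}

The hypotheses survive when $K$ increases or $\rho,\delta$ decrease. Hence $C$ depends only on an upper bound for $K$ and lower bounds for $\rho,\delta$, as stated in \cite{Chu}.

We keep the mechanism discovered in \cite{Chu}: Krylov's boundary estimate, applied on both sides of each $S_i$, controls $n-2$ directions, and Theorem \ref{thm:nirenberg} controls the other two. In \cite{Chu} each of these stages needs its own compactness lemma and its own iteration. We run the mechanism only for entire solutions with flat data, where it is exact and gives a Liouville theorem. One blow-up then yields the estimate. This way of deducing estimates from Liouville theorems is due to Simon \cite{Simon}, and we use it in the form developed by Serra \cite{Serra} and Ros-Oton--Serra \cite{RS}. We also use geodesics in place of the quantitative graph representation of \cite[Lemma 3.3]{Chu}.

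Section \ref{sec:prelim} lists the classical estimates used in Section \ref{sec:criterion}, where Theorem \ref{thm:criterion} is proved. Section \ref{sec:singular} contains the proof of Theorem \ref{thm:singular} and can be read on its own.

\section{Preliminaries: interior and boundary estimates}\label{sec:prelim}

Let $\mathcal S(\Omega)$ be the class of viscosity solutions of
$\mathcal P^-(D^2h)\leq0\leq\mathcal P^+(D^2h)$ in $\Omega$. Here $\mathcal P^-(M)$ and $\mathcal P^+(M)$ are the minimum and maximum of $\tr(aM)$ over symmetric $a$ with $(\lambda/n)I\leq a\leq n\Lambda I$. The factors $n$ only accommodate the conventions of \cite{CC}. In this section all constants and exponents are positive and depend only on $n,\lambda,\Lambda$, and all operators satisfy \eqref{eq:ell}.

\begin{proposition}[{\cite[Corollary 5.7, Propositions 5.5 and 2.9]{CC}}]\label{prop:interior}
\leavevmode
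\begin{enumerate}[label=\textup{(\roman*)}]
\item A viscosity solution of $F(D^2u)=0$ in $B_1$ is $C^1$, and
$$\norm u_{C^{1,\alpha_1}(B_{1/2})}\leq C\bigl(\norm u_{L^\infty(B_1)}+|F(0)|\bigr).$$
\item Each directional derivative of such a solution lies in $\mathcal S(B_1)$.
\item If $F_j(D^2u_j)=0$, and $F_j\to F$ and $u_j\to u$ locally uniformly, then $F(D^2u)=0$, all in the viscosity sense.
\end{enumerate}
\end{proposition}

As noted in \cite{Chu}, the term $|F(0)|$ may be dropped, because
\begin{equation}\label{eq:F0}
|F(0)|\leq16n\Lambda\norm u_{L^\infty(B_1)}.
\end{equation}
To see this, take $a>\norm u_{L^\infty(B_1)}$. On $\overline B_{1/2}$ the function $u-8a|x|^2$ has an interior maximum and $u+8a|x|^2$ has an interior minimum. So $F(-16aI)\leq0\leq F(16aI)$, and \eqref{eq:ell} gives $|F(0)|\leq16n\Lambda a$.

\begin{proposition}[Krylov \cite{Krylov}; see {\cite[Lemma 3.1]{SS}}]\label{prop:krylov}
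Write $B_r^+:=B_r\cap\{x_n>0\}$. If $h\in\mathcal S(B_1^+)$ is continuous on $\overline{B_1^+}$ and vanishes where $x_n=0$, then for some $a\in\R$,
$$
|h(x)-ax_n|\leq C\norm h_{L^\infty(B_1^+)}|x|^{1+\alpha_0}\quad\text{in }B_{1/4}^+.
$$
\end{proposition}

\section{Proof of Theorem \ref{thm:criterion}}\label{sec:criterion}

With $\alpha$ from Theorem \ref{thm:nirenberg} and $\alpha_0$ from Proposition \ref{prop:krylov}, fix
$$\beta:=\tfrac12\min\{\alpha,\alpha_0,\gamma\}.$$
A \emph{quadratic} will mean a polynomial of degree at most two.

\subsection{Two auxiliary lemmas}

\begin{lemma}\label{lem:liouville}
Let $v$ be a viscosity solution of $G(D^2v)=0$ in $\R^n$, with $G$ as in \eqref{eq:ell} and $|Dv(x)|\leq C(1+|x|)^{1+\beta}$. Let $\mu_1,\dots,\mu_{n-2}$ be linearly independent, and suppose that each $\mu_i\cdot Dv$ is affine on some hyperplane through $0$. Then $v$ is a quadratic.
\end{lemma}

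\begin{proof}
Fix $i$ and take coordinates in which its hyperplane is $\{x_n=0\}$. Subtracting an affine function from $\mu_i\cdot Dv$ gives $h\in\mathcal S(\R^n)$ that vanishes there. For $R\geq1$, Proposition \ref{prop:krylov} applied to $h(R\,\cdot)$ provides $a_R$ with
$$
|h(x)-a_Rx_n|\leq CR^{\beta-\alpha_0}|x|^{1+\alpha_0}\quad\text{in }B_{R/4}^+.
$$
Letting $R\to\infty$, we find $h=a_+x_n$ for $x_n\geq0$. Likewise $h=a_-x_n$ for $x_n\leq0$. If $a_+\neq a_-$, we may assume $a_+>a_-$ by changing the sign of $h$. Then $\frac12(a_++a_-)x_n+x_n^2$ touches $h$ from below at $0$, contrary to $\mathcal P^-(D^2h)\leq0$. So $\mu_i\cdot Dv$ is affine on $\R^n$.

Now take orthonormal coordinates $(z,t)\in\R^2\times\R^{n-2}$ in which the $\mu_i$ span $\{z=0\}$. Since $D_tv$ is affine,
$$\textstyle
Q(z,t):=v(z,t)-v(z,0)=\int_0^1t\cdot D_tv(z,st)\,ds
$$
is a quadratic. Hence $\bar v:=v(\cdot,0)$ is a viscosity solution in $\R^2$ for the operator $M\mapsto G(\diag(M,0)+D^2Q)$, which satisfies \eqref{eq:ell}. Theorem \ref{thm:nirenberg} applied to $R^{-2}\bar v(R\,\cdot)$ gives $[D^2\bar v]_{\alpha;B_{R/2}}\leq CR^{\beta-\alpha}\to0$. Thus $\bar v$ is a quadratic, and so is $v$.
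\end{proof}

\begin{lemma}\label{lem:geodesic}
Let $S\ni0$ and $\nu$ satisfy \textup{(H1)} and \textup{(H2)}. For each $\xi\in T_0S$ with $|\xi|<\rho$ there is $x\in S\cap B_\rho$ such that
$$
|x-\xi|\leq|\xi|^2/\rho\quad\text{and}\quad
|\nu(x)-\nu(0)-D_S\nu(0)\xi|\leq2K(|\xi|/\rho)^{1+\gamma}.
$$
\end{lemma}

\begin{proof}
Write $\xi=|\xi|e$ with $e\in T_0S$ a unit vector. On the graph of a $C^2$ function $\phi$, the geodesic equation
$y''=-(1+|D\phi|^2)^{-1}D^2\phi[y',y']\,D\phi$
has a continuous right side, so Peano's theorem gives local solutions. Let $\Gamma:[0,L)\to S\cap B_\rho$ be a maximal geodesic with $\Gamma(0)=0$ and $\Gamma'(0)=e$. Then $|\Gamma'|=1$ and $|\Gamma''|=|\II_S(\Gamma',\Gamma')|\leq1/\rho$. If $L<\rho$, then $\Gamma$ and $\Gamma'$ have limits at $L$, the limit of $\Gamma$ lies in $S\cap B_\rho$ by (H1), and $\Gamma$ can be continued. Hence $L\geq\rho$. For $0\leq s<\rho$ we have $|\Gamma'(s)-e|\leq s/\rho$, so by (H2)
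$$
|(\nu\circ\Gamma)'(s)-D_S\nu(0)e|\leq K\rho^{-1-\gamma}s^\gamma+K\rho^{-2}s\leq2K\rho^{-1-\gamma}s^\gamma.
$$
Integrate both bounds and take $x:=\Gamma(|\xi|)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:criterion}}

If $u$ is unbounded, only differentiability is asserted, and it follows from the bounded case applied to $u(\cdot/2)$. Rescaling $u$ and $F$, we may therefore assume $\norm u_{L^\infty(B_1)}=1$. Then $|Du|\leq C$ in $B_{1/2}$ by Proposition \ref{prop:interior} and \eqref{eq:F0}. For dyadic $r\in\{\frac12,\frac14,\dots\}$, put
$$
E(r):=\min_{Q\text{ quadratic}}\norm{D(u-Q)}_{L^\infty(B_r)}\leq C,
$$
and let $Q_r$ be a minimizer with $Q_r(0)=u(0)$.

\medskip
\emph{Step 1. Let $r$ be dyadic and $N\geq1$. If $E(s)\leq Ns^{1+\beta}$ for all dyadic $s\geq r$, then}
\begin{gather}
\norm{D(u-Q_r)}_{L^\infty(B_R)}\leq CNR^{1+\beta}\quad\text{for }r\leq R\leq\tfrac12,\label{eq:growth}\\
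|DQ_r(0)|+\norm{D^2Q_r}\leq CN.\label{eq:coeff}
\end{gather}

It suffices to treat dyadic $R$. For dyadic $s\in[r,R)$, the affine map $D(Q_{2s}-Q_s)$ is bounded by $5Ns^{1+\beta}$ on $B_s$, hence by $5Ns^\beta R$ on $B_R$. Summing over $s$ and adding $E(R)$ gives \eqref{eq:growth}. The case $R=1/2$ implies \eqref{eq:coeff}.

\medskip
\emph{Step 2. There is $N=N(n,\lambda,\Lambda,\gamma,K,\rho,\delta)\geq1$ with $E(r)\leq Nr^{1+\beta}$ for all dyadic $r$.}

Otherwise there are normalized solutions $u_j$ of equations $F_j(D^2u_j)=0$, satisfying the hypotheses with the same parameters, and dyadic $s_j$ such that $E_j(s_j)\geq js_j^{1+\beta}$. Let $N_j\geq j$ be the maximum of $s^{-1-\beta}E_j(s)$ over the finitely many dyadic $s\geq s_j$, attained at $r_j$. Since $E_j\leq C$, we have $r_j\to0$. Let $P_j$ be the minimizer $Q_{r_j}$ for $u_j$, and define
$$
v_j(x):=\frac{(u_j-P_j)(r_jx)}{N_jr_j^{2+\beta}},\qquad
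G_j(M):=\frac{F_j(D^2P_j+N_jr_j^\beta M)}{N_jr_j^\beta}.
$$
Then $G_j$ satisfies \eqref{eq:ell}, $G_j(D^2v_j)=0$, and $v_j(0)=0$. By \eqref{eq:growth}, $|Dv_j(x)|\leq C(1+|x|)^{1+\beta}$ in $B_{1/(2r_j)}$. The $G_j$ are uniformly Lipschitz, and $G_j(0)$ is bounded by \eqref{eq:F0}. By Proposition \ref{prop:interior}, a subsequence of $v_j$ converges in $C^1_{\mathrm{loc}}(\R^n)$ to a solution $v$ of an equation $G(D^2v)=0$, with the same ellipticity constants and growth bound. The equality $E_j(r_j)=N_jr_j^{1+\beta}$ shows that $\norm{D(v_j-Q)}_{L^\infty(B_1)}\geq1$ for every quadratic $Q$. Therefore $v$ is not a quadratic.

Next we pass (H4) to the limit. Fix $i$, and write $S^j,\nu^j$ for the $i$th hypersurface and field of $u_j$. Choose linear isometries $J_j:\R^{n-1}\to T_0S^j$. Along a subsequence, $J_j\to J$ and $\nu^j(0)\to\mu_i$. Given $y\in\R^{n-1}$ and large $j$, let $x_j\in S^j$ be the point that Lemma \ref{lem:geodesic} assigns to $\xi_j:=r_jJ_jy$. Then $x_j/r_j\to Jy$ and $\nu^j(x_j)\to\mu_i$. By that lemma and \eqref{eq:coeff}, for fixed $y$,
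$$
\nu^j(x_j)\cdot DP_j(x_j)
=\nu^j(0)\cdot DP_j(\xi_j)+DP_j(0)\cdot D_{S^j}\nu^j(0)\xi_j+O(N_jr_j^{1+\gamma}).
$$
The first two terms on the right are affine in $y$, while $\nu^j(x_j)\cdot Du_j(x_j)$ is independent of $y$ by (H4). Subtracting and dividing by $N_jr_j^{1+\beta}$, we obtain affine functions $\ell_j$ on $\R^{n-1}$ with
$$
\nu^j(x_j)\cdot Dv_j(x_j/r_j)=\ell_j(y)+O(r_j^{\gamma-\beta}).
$$
Thus $y\mapsto\mu_i\cdot Dv(Jy)$ is a pointwise limit of affine functions, so it is affine. This holds for each $i$, and the $\mu_i$ are independent by (H3). By Lemma \ref{lem:liouville}, $v$ is a quadratic, which is a contradiction.

\medskip
\emph{Step 3. Conclusion.}
By Step 2, \eqref{eq:growth} and \eqref{eq:coeff} hold for all dyadic $r$ with one $N$. Along a sequence $r\to0$, the $Q_r$ therefore converge to a quadratic $Q$ with $|DQ(0)|+\norm{D^2Q}\leq C$ and
$$
|Du(x)-DQ(x)|\leq C|x|^{1+\beta}\quad\text{in }B_{1/2}.
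$$
So $Du(0)=DQ(0)$, and $Du$ has derivative $D^2Q$ at $0$. Integration along rays gives \eqref{eq:expansion}.\qed

\section{Proof of Theorem \ref{thm:singular}}\label{sec:singular}

The test direction will come from the following averaging lemma.

\begin{lemma}\label{lem:average}
Let $A,B\in\Sym_0(m)$ satisfy $|B|=1$ and $\ip AB=0$. Then some unit $V\in\Sym_0(m)$ is orthogonal to $B$ and $B^2$ and satisfies
$$
2\ip A{V^2}\geq\frac{m+4}{m+2}\ip A{B^2}.
$$
\end{lemma}

\begin{proof}
After an orthogonal conjugation, $B=\diag(b_1,\dots,b_m)$ with $\sum b_i=0$ and $\sum b_i^2=1$. The symmetric weights
$$
\omega_{ij}:=(b_i-b_j)^2(1-2b_ib_j)
$$
vanish for $i=j$. They are nonnegative, since $2b_ib_j\leq b_i^2+b_j^2\leq1$ for $i\neq j$. From $\sum_j(b_i-b_j)^2=mb_i^2+1$ and $\sum_j(b_i-b_j)^2b_j=\tr(B^3)-2b_i$ we get
$$\textstyle
\sum_j\omega_{ij}=(m+4)b_i^2-2\tr(B^3)\,b_i+1.
$$
Sum this over $i$, first as it stands and then after multiplying by $A_{ii}$. As $\sum A_{ii}=\sum b_iA_{ii}=0$, the results are
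$$
\sum_{i<j}\omega_{ij}=m+2\quad\text{and}\quad
\sum_{i<j}\omega_{ij}(A_{ii}+A_{jj})=(m+4)\ip A{B^2}.
$$
Hence $A_{ii}+A_{jj}\geq\frac{m+4}{m+2}\ip A{B^2}$ for some $i<j$. Take $V:=(e_ie_j^T+e_je_i^T)/\sqrt2$, for which $2\ip A{V^2}=A_{ii}+A_{jj}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:singular}]
Identify $\R^{d_m}$ with $\Sym_0(m)$ through $\iota_m$, and abbreviate
$$
d:=d_m,\qquad w:=w_m,\qquad p(X):=\tr(X^3),\qquad\varepsilon:=\frac2{m+2}<\frac12.
$$
For a quadratic form $T$ on $\Sym_0(m)$, let $T[U]$ be its value at $U$, $\Tr T$ its trace, and $\lmax(T)$ its largest eigenvalue.

\medskip
\emph{Step 1. The Hessian and its trace.}
For $|X|=1$, the product rule gives
\begin{equation}\label{eq:hessian}
D^2w(X)[U]=6\ip X{U^2}-6\ip XU\ip{X^2}U+3p(X)\ip XU^2-p(X)|U|^2.
\end{equation}
The first term has trace $\Delta p(X)$. This linear function of $X$ is invariant under orthogonal conjugation, so its gradient is a traceless matrix commuting with $O(m)$. Hence $\Delta p=0$. The other terms have traces $-6p(X)$, $3p(X)$ and $-d\,p(X)$, so
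\begin{equation}\label{eq:trace}
\Tr D^2w(X)=-(d+3)p(X).
\end{equation}

\medskip
\emph{Step 2. Let $|X|=|Y|=1$, and put}
$$
T:=\tfrac12\bigl(D^2w(X)-D^2w(Y)\bigr),\qquad q:=\tfrac12\bigl(p(X)-p(Y)\bigr).
$$
\emph{If $q>0$, then $\lmax(T)\geq\varepsilon q$.}

Write $X=B+A$ and $Y=B-A$. Then $A\neq0$, $\ip AB=0$ and $|A|^2+|B|^2=1$. Define $\theta$ by $\ip A{B^2}=\theta|B|^2$, with $\theta:=0$ if $B=0$. Expanding the cubes,
\begin{equation}\label{eq:q}
q=p(A)+3\theta|B|^2.
\end{equation}
Let $U\in\Sym_0(m)$ be orthogonal to $B$, and let $t:=\ip AU$. Since $\ip XU=t=-\ip YU$ and $X^2+Y^2=2(A^2+B^2)$, formula \eqref{eq:hessian} becomes
\begin{equation}\label{eq:T}
T[U]=6\ip A{U^2}-6t\ip{A^2+B^2}U+3qt^2-q|U|^2.
\end{equation}

Suppose first that $3\theta\leq q$. Then $p(A)\geq q|A|^2$ by \eqref{eq:q}, and the choice $U=A$ gives
\begin{align*}
T[A]&=6|B|^2\bigl(p(A)-\theta|A|^2\bigr)+q|A|^2\bigl(3|A|^2-1\bigr)\\
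&\geq q|A|^2\bigl(4|B|^2+3|A|^2-1\bigr)\geq2q|A|^2.
\end{align*}

Suppose now that $3\theta>q$, so that $\theta>0$ and $B\neq0$. Lemma \ref{lem:average}, applied to $A$ and $B/|B|$, gives a unit $V\perp B,B^2$ with $6\ip A{V^2}\geq3(1+\varepsilon)\theta\geq(1+\varepsilon)q$. Set
$$
U:=V+\frac t2A,\qquad t:=\frac{2\ip AV}{2-|A|^2}.
$$
Then $U\perp B$ and $\ip AU=t$, so \eqref{eq:T} applies. Expanding $1=|U-\frac t2A|^2$ shows that $|U|^2=1+t^2-\frac14t^2|A|^2$, whence $1\leq|U|^2\leq1+t^2$. Moreover,
\begin{align*}
\ip A{U^2}&=\ip A{V^2}+t\ip{A^2}V+\tfrac14t^2p(A),\\
\ip{A^2+B^2}U&=\ip{A^2}V+\tfrac12t\bigl(p(A)+\theta|B|^2\bigr).
\end{align*}
On substitution into \eqref{eq:T}, the terms $\ip{A^2}V$ cancel. Eliminating $p(A)$ by \eqref{eq:q}, we are left with
\begin{align*}
T[U]&=6\ip A{V^2}+\tfrac32t^2\bigl(q+\theta|B|^2\bigr)-q|U|^2\\
&\geq(1+\varepsilon)q(1+t^2)-q|U|^2\geq\varepsilon q|U|^2.
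\end{align*}
In both cases $\lmax(T)\geq\varepsilon q$.

\medskip
\emph{Step 3. The operator and the origin.}
Let $\kappa:=(d+3)/\varepsilon=\frac12(m+2)(d+3)$, and define on $\Sym(d)$
$$
\Phi(M):=\Tr M+\kappa\lmax(M),\qquad
F_m(M):=\min_{|Y|=1}\Phi\bigl(M-D^2w(Y)\bigr).
$$
For $N\geq0$ we have $0\leq\lmax(M+N)-\lmax(M)\leq\Tr N$. So $\Phi$, and with it $F_m$, satisfies \eqref{eq:ell} with $\lambda=1$ and $\Lambda=1+\kappa$.

Take any unit $X,Y$, with $T$ and $q$ as in Step 2. By \eqref{eq:trace}, $\Tr T=-(d+3)q$. If $q\leq0$, both terms of $\Phi(T)$ are nonnegative. If $q>0$, then $\Phi(T)\geq0$ by Step 2. Since $T=0$ for $Y=X$, we conclude that $F_m(D^2w(X))=0$. By homogeneity the equation holds classically in $\R^d\setminus\{0\}$.

The function $w$ is homogeneous of degree two and analytic away from $0$. Hence $Dw(0)=0$, $D^2w$ is bounded away from the point $0$, and $Dw$ is globally Lipschitz. Let $\varphi\in C^2$ touch $w$ from below at $0$, and put $M:=D^2\varphi(0)$. Then $D\varphi(0)=0$, and scaling shows that $g(x):=w(x)-\frac12x^TMx\geq0$ on $\R^d$. Let $\mu\geq0$ be the minimum of $g$ on the unit sphere, attained at $x_0$. The function $g-\mu|x|^2$ is nonnegative and vanishes at $x_0$. Therefore $M\leq D^2w(x_0)$, and $F_m(M)\leq F_m(D^2w(x_0))=0$. For test functions touching from above, reverse all inequalities. So $w$ is a viscosity solution in $\R^d$.

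Finally, if $w$ were twice differentiable at $0$, homogeneity would make it a quadratic form, hence even. But $w$ is odd, and $w\not\equiv0$ because $p(\diag(2,-1,-1,0,\dots,0))=6$.
\end{proof}

\begin{remark}\label{rem:jordan}
The same proof gives \cite[Theorem 1.1]{Chu-Jordan}, in which $\Sym(m)$ is replaced by a simple Euclidean Jordan algebra of rank $m\geq3$. Again $\Lambda=1+\frac12(m+2)(d+3)$, where $d$ is the dimension of the traceless subspace. Two changes are needed, both using standard facts from \cite[Chapters III--IV]{FK}. In Lemma \ref{lem:average}, write $B=\sum b_ic_i$ in a Jordan frame, read $A_{ii}$ as $\ip A{c_i}$, and let $V$ be a unit vector in the $(i,j)$ Peirce space, so that $V^2=(c_i+c_j)/2$. In Step 1, $\Delta p=0$ because the trace of multiplication by $X$ is a constant multiple of $\tr X$. The remaining computations use only the symmetry of the trilinear form $\ip{X\circ Y}Z$.
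\end{remark}

\end{document}
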